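\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\prob}{\mathbb P}
\newcommand{\diff}{\mathrm d}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ac}{\mathcal A}
\newcommand{\bR}{\mathbf R}
\newcommand{\bW}{\mathbf W}
\newcommand{\bC}{\mathbf C}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Leb}{Leb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Products of conjugacy classes on classical groups]{Positive formula for the product of conjugacy classes on the symplectic and orthogonal groups}
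\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the law of the conjugacy class of a product of two independent elements of a compact symplectic or spin group, each uniform on a given conjugacy class. For generic classes, the density is an explicit trigonometric factor times a subtraction-free sum of volumes of polytopes, weighted by powers of two. The points of these polytopes are the trajectories of a system of two-colored sticky particles. A degeneration then gives a positive formula for every pair of classes, regular or not. In arbitrary rank, such formulas were known only in type $A$. They are now available for every compact connected Lie group without exceptional factor.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group. A product of two irreducible characters of $G$ is a non-negative combination of irreducible characters, and a convolution of two conjugacy classes is a non-negative combination of conjugacy classes. For characters, formulas which display this positivity exist in every type \cite{Lit,BZ}. Their semi-classical limit writes the density of a sum of two adjoint orbits as the volume of a polytope, see \cite{KT,CMZ}. For conjugacy classes, the support of the convolution is a convex polytope described in \cite{AW,Bel,TW}, but the general formulas for the density involve cancellations. They are Witten's series of characters \cite{Wit} and an alternating sum over the affine Weyl group \cite{DW,MW}.

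The first positive formula in arbitrary rank is due to Fran\c{c}ois and Tarrago \cite{FT}. For regular classes of the unitary group, they obtained the density as a sum of volumes of polytopes, starting from the puzzle rule of \cite{BKPT}, and they noted that the problem is open for a general compact group. With Garc\'ia-Zelada and L\'evy, they extended the formula to flat unitary connections on all compact oriented surfaces \cite{FGLT}. Fei \cite{Fei} recently proved that the fusion coefficients of $SL_n$, which are the discrete version of the density, count the lattice points of a single polytope. All these results concern type $A$. In the other types, we know of polyhedral descriptions only in low rank, for instance for the fusion rules of $\mathfrak{sp}_4$, see \cite{BCLM}.

This paper gives a positive formula in types $B$, $C$ and $D$, in every rank (Theorem \ref{thm:main}), and removes the regularity assumption on the classes (Corollary \ref{cor:all}). The route of \cite{FT} goes through the quantum cohomology of Grassmannians and is specific to type $A$, so we take another one. We first turn the affine alternating sum in rank $n$ into a finite one in rank $2n$. The latter is a branching problem for one of the symmetric pairs
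$$SO_{2n}\times SO_{2n+1}\subset SO_{4n+1},\qquad Sp_n\times Sp_n\subset Sp_{2n},\qquad SO_{2n}\times SO_{2n}\subset SO_{4n}.$$
We then expand it by iterating Chevalley's formula along a path. This is the mechanism behind the Lakshmibai--Seshadri paths of Littelmann \cite{Lit}; see \cite{BBO,Knu} for related positive formulas for Duistermaat--Heckman measures. The usual cancellation argument fails here, because the subgroup has walls which are not simple. We restore it by making the path slide along the walls of the large group which are not walls of the subgroup. The resulting pairs of particles are reminiscent of the vertical dominoes of Carr\'e and Leclerc \cite{CL}. Polyhedral branching rules for some symmetric pairs were obtained by different means in \cite{Fei2}.

One would like to have a single polytope for every compact group, and we do not reach this. The five exceptional groups are not covered, and our formula is a sum over many polytopes.

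\section{Notations and statement of the result}\label{sec:statement}

The group $G$ is $Spin_{2n+1}$ with $n\geq2$ (type $B$), the compact symplectic group $Sp_n$ with $n\geq1$ (type $C$), or $Spin_{2n}$ with $n\geq3$ (type $D$). The set $R^+\subset\R^n$ of positive roots consists of the $e_i\pm e_j$ for $i<j$, together with the $e_i$ in type $B$ and the $2e_i$ in type $C$. Set $r=|R^+|$, and let $\rho$ be the half-sum of $R^+$ and $W$ the Weyl group. We identify the maximal torus with $\R^n/Q^\vee$, where the coroot lattice $Q^\vee$ is $\Z^n$ in type $C$, and its sublattice of vectors with even sum in types $B$ and $D$. Conjugacy classes are indexed by the closure $\Hc$ of the alcove
$$\Hc_{reg}=\{x\in\R^n,\ 0<\pair\theta x<1\text{ for all }\theta\in R^+\},\qquad\text{and we set}\quad \delta(x)=\prod_{\theta\in R^+}2\sin\pi\pair\theta x.$$
Let $\prob[\cdot|\alpha,\beta]$ be the law on $\Hc$ of the class of $AB$, where $A$ and $B$ are independent and uniform on the classes $\alpha$ and $\beta$. Its Lebesgue density, when it exists, is denoted by $\diff\prob[\gamma|\alpha,\beta]$.

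A triple $(\alpha,\beta,\gamma)\in\Hc_{reg}^3$ is called \emph{normalized} if
\begin{equation}\label{eq:norm}
\alpha_n>0,\qquad \beta_1<\tfrac12,\qquad\beta_n\neq0,\qquad\gamma_1<\tfrac12 .
\end{equation}
This is automatic in type $C$. In types $B$ and $D$, the central element $\exp(e_1)$ acts on $\Hc$ by $x_1\mapsto1-x_1$, combined in type $D$ with $x_n\mapsto-x_n$. Applying it to $(\alpha,\beta)$ or to $(\alpha,\gamma)$ does not change the density. In type $D$, neither does the outer automorphism $x_n\mapsto -x_n$ applied to the three classes. Outside finitely many hyperplanes, these symmetries bring every triple to a normalized one.

\subsection*{Two-colored particles}
Set $N=2n$. Let $\bR\subset\R^N$ be the root system of rank $N$ of the same type, with positive roots $\bR^+$ as above and Weyl group $\bW$. Its simple roots are $a_i=e_i-e_{i+1}$ for $i<N$, and $a_N=e_N$, $2e_N$ or $e_{N-1}+e_N$. A point $\kappa$ of the closed chamber $\bC$ is seen as a configuration of $N$ particles on a line, the first one being the highest. A root \emph{involves} the particles on which its coordinates are non-zero.

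Let $\bR_K\subset\bR$ be the subsystem of $\R^n\times\R^n$ of type $D_n\times B_n$, $C_n\times C_n$ or $D_n\times D_n$, when $G$ has type $B$, $C$ or $D$ respectively. Its Weyl group is $\bW_K=W_1\times W$, and $\bR_K^+=\bR_K\cap\bR^+$.

\begin{definition}[Frame]
A frame is an element $y\in\bW$ such that $y^{-1}\bR_K^+\subset\bR^+$. The particle $i$ is \emph{red} if $ye_i=\pm e_j$ with $j\leq n$, and \emph{blue} otherwise. A root $\theta$ is \emph{monochromatic} if $y\theta\in\bR_K$.
\end{definition}

A frame is thus a coloring with $n$ particles of each color, together with a sign in types $B$ and $D$. Up to this sign, $y\kappa$ lists the red positions and then the blue ones.

For $n\leq k\leq N$ set $\omega_k=e_1+\dots+e_k$, except that in type $D$ the last coordinate of $\omega_N$ is the sign of $\beta_n$. An element $v\in\bW\omega_k$ is a \emph{word} in the letters $-1,0,1$, and its length is
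$$\ell(v)=\#\{\theta\in\bR^+,\ \pair\theta v<0\}.$$

\begin{definition}[State and velocity]
A state is a tuple $(k,m,v,y)$ with $n\leq k\leq N$, $m\geq0$, $v\in\bW\omega_k$ and $y$ a frame. If $m>0$, we require that $v$ begin with $1^p0^m1^m$ for some $p\geq0$. The particles $p+1,\dots,p+2m$ then form the \emph{block}, and we require that the first $m$ of them have one color and the last $m$ the other.

Given a state and $\kappa\in\bC$, a simple root $a$ is \emph{sticky} if $\pair a\kappa=0$, $\pair av<0$ and $a$ involves no particle of the block. Let $\Gamma\subset\bW$ be generated by the reflections in the sticky roots and, if $m>0$, by the involution which exchanges $p+i$ and $p+m+i$ for all $1\leq i\leq m$. The \emph{velocity} is
$$\bar v=\frac1{|\Gamma|}\sum_{x\in\Gamma}xv .$$
\end{definition}

In words, a free particle moves at the speed given by its letter, two particles stuck together move at the mean of their letters, and the block moves at speed $\frac12$. The class $\beta$ enters through the times
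$$T_n=0,\qquad T_{n+j}=\tfrac12-|\beta_j|\quad(1\leq j\leq n),\qquad T_{N+1}=\tfrac12,$$
which are strictly increasing. The interval $[T_k,T_{k+1}]$ is the \emph{stage} $k$.

\begin{definition}[Trajectory]\label{def:traj}
A trajectory starts at time $0$ from $\kappa=0$ in the state $(n,n,0^n1^n,\mathrm{id})$, and runs until time $\frac12$ unless it is killed. The configuration $\kappa$ is continuous and moves with velocity $\bar v$. There are three kinds of events.
\begin{enumerate}
\item \emph{Collisions.} These are the times at which a simple root, positive on $\kappa$ just before, vanishes. The state is unchanged. The trajectory is killed if $\kappa$ is then orthogonal to a monochromatic root involving a particle outside the block.
\item \emph{Changes of stage.} At time $T_{k+1}$ with $k<N$, after a possible collision, $k$ becomes $k+1$ and the first $0$ of $v$ becomes $-1$. In type $D$ with $k=N-1$, it becomes instead the sign which puts the word in $\bW\omega_N$. The trajectory is killed if a letter $-1$ precedes the new letter, or if the new letter is $1$ and is not the last of the word. If it survives and $m>0$, the block \emph{contracts}: its letters $(-1)0^{m-1}1^m$ become $0^{m-1}1^{m-1}(-1)1$, its colors $c^m\bar c^{\,m}$ become $c^{m-1}\bar c^{\,m}c$, and $m$ becomes $m-1$. The change of colors replaces $y$ by $yx$, where $x$ is the cycle $p+m\mapsto p+m+1\mapsto\dots\mapsto p+2m\mapsto p+m$.
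\item \emph{Jumps.} At any other time, one may choose $x\in\Gamma$ and $\theta\in\bR^+$ with $\ell(s_\theta v)=\ell(v)-1$, and replace $(v,y)$ by $(s_\theta v,yx)$. The \emph{weight} of the jump is $|\pair{\theta^\vee}v|/|\Gamma|$. If $m>0$ and $\theta=a_{p+m}$, the block then \emph{contracts}: its letters become $1\,0^{m-1}1^{m-1}0$, and $m$ becomes $m-1$.
\end{enumerate}
A trajectory is \emph{complete} if it is not killed and its final word is $\omega_N$. Its \emph{endpoint} is $y\kappa(\frac12)\in\R^n\times\R^n$, where $y$ is the final frame.
\end{definition}

\subsection*{The polytopes}
The \emph{shape} $h$ of a complete trajectory is the ordered list of its events, with the choices $(x,\theta)$ made at the jumps and the set of simple roots orthogonal to $\kappa$ at each event. Its weight $w_h$ is the product of the weights of the jumps. The shape determines the successive velocities $\bar v_0,\bar v_1,\dots$. If $\tau_0,\tau_1,\dots$ are the durations between events, the configuration at the $j$-th event is $\kappa^j=\sum_{i<j}\tau_i\bar v_i$. The trajectories of shape $h$ are therefore described by the following linear conditions:
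\begin{equation}\label{eq:ineq}
\tau_i>0,\qquad\sum_{i\text{ in stage }k}\tau_i=T_{k+1}-T_k,\qquad\pair{a_l}{\kappa^j}=0\ \text{ or }\ \pair{a_l}{\kappa^j}>0,\ \text{ as prescribed by }h .
\end{equation}
We show in Section \ref{sec:traj} that there are finitely many shapes, that each has $r+n$ jumps, and that the jump times determine the durations. So \eqref{eq:ineq} defines a relatively open polytope $\Pi_h(\beta)\subset\R^{r+n}$ of jump times. The endpoint is an affine function $E_h$ of the jump times, whose linear part is denoted by $L_h$.

\begin{definition}[Polytope $P^h_{\alpha,\beta,\gamma}$]
Set $\alpha^*=(\frac12-\alpha_n,\dots,\frac12-\alpha_1)$ and
$$P^h_{\alpha,\beta,\gamma}=\{\mathbf t\in\Pi_h(\beta),\ E_h(\mathbf t)=(\alpha^*,\gamma)\}.$$
If $L_h$ is onto, $\Vol_h$ is the Euclidean volume of dimension $r-n$ divided by $\sqrt{\det L_hL_h^T}$. Otherwise $\Vol_h=0$.
\end{definition}

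\subsection*{Statement of the results}
We say that a triple is \emph{generic} if it avoids a certain finite union of affine hyperplanes which depends only on $G$.

\begin{theorem}[Density of the product in types $B$, $C$ and $D$]\label{thm:main}
For every generic normalized triple $(\alpha,\beta,\gamma)$,
\begin{equation}\label{eq:main}
\diff\prob[\gamma|\alpha,\beta]=C_G\,\frac{\delta(\gamma)}{\delta(\alpha)\delta(\beta)}\sum_{h\text{ shape}}w_h\Vol_h\big(P^h_{\alpha,\beta,\gamma}\big),\qquad C_G=\prod_{\theta\in R^+}2\pi\pair\theta\rho .
\end{equation}
Each weight $w_h$ is an integer power of $2$.
\end{theorem}

By \cite{Wit,MW}, the sum in \eqref{eq:main} is also, up to a constant, the symplectic volume of the moduli space of flat $G$-connections on the three-holed sphere, with holonomies in $\alpha$, $\beta$ and the inverse of $\gamma$.

\begin{remark}[The case of $Sp_1$]
There are four shapes. In two of them, the block $01$ jumps to $10$ during the first stage, with weight $\frac12$ for each order of the colors. The word becomes $(1,-1)$ at time $T_2$ and later jumps to $(1,1)$ with weight $1$. Here $|\det L_h|=1$. In the other two, the block becomes the stuck pair $(-1,1)$ at time $T_2$, and jumps to $(1,-1)$ and then to $(1,1)$, with total weight $1$. Here $|\det L_h|=2$. Each shape thus contributes $\frac12$ on some region, and the four regions tile $\{|\alpha-\beta|<\gamma<\min(\alpha+\beta,1-\alpha-\beta)\}$. We recover the classical density $\pi\sin(2\pi\gamma)/(\sin2\pi\alpha\,\sin2\pi\beta)$.
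\end{remark}

For singular classes the law need not have a density, but it remains a positive combination of projections of polytopes.

\begin{corollary}[Arbitrary conjugacy classes]\label{cor:all}
For all $\alpha,\beta\in\Hc$ and all continuous functions $f$ on $\Hc$,
$$\int_\Hc f\,\diff\prob[\cdot|\alpha,\beta]=\sum_Q m_Q\int_Q f(\gamma)\prod_{\theta\in R^+\setminus Z_Q}2\sin\pi\pair\theta\gamma\ \diff\Leb_Q .$$
The sum runs over finitely many polytopes $Q\subset\Hc\times\R^{r-n}$, which are degenerations of the polytopes $\bigcup_\gamma\{\gamma\}\times P^h_{\alpha,\beta,\gamma}$. The set $Z_Q$ consists of the roots whose sine vanishes identically on $Q$. The polytopes $Q$ and the constants $m_Q>0$ are given explicitly in Section \ref{sec:proof}, see \eqref{eq:mQ}.
\end{corollary}

The proof of the corollary uses only the form of \eqref{eq:main}, so it applies also to the formula of \cite{FT} for $SU_n$. A compact connected group without exceptional factor is a finite central quotient of a product of a torus and of groups $SU_n$, $Sp_n$ and $Spin_n$. Its laws $\prob[\cdot|\alpha,\beta]$ are images of products of the laws of the factors. We thus get a positive formula for all these groups, and in particular for $SO_n$.

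\subsection*{Sketch of the proof}
Section \ref{sec:density} expresses the density through an alternating sum $J$, and computes the Laplace transform $\Phi_0$ of $J$ in the variables $(\alpha^*,\gamma)$. Section \ref{sec:traj} checks that trajectories and their polytopes are well defined. In Section \ref{sec:conserved}, we attach to each state a function $\Phi$ which starts from $\Phi_0$, vanishes when the trajectory is killed, and loses along the motion exactly what is carried away by the jumps. Hence $\Phi_0$ is an integral over complete trajectories. Section \ref{sec:proof} inverts the Laplace transform and treats singular classes.

\section{Density formula via two vertices of the alcove}\label{sec:density}

For $\lambda\in\R^d$, we write $\lambda$ also for the linear form $z\mapsto\pair\lambda z$, and $e^\lambda$ for its exponential. Weyl groups act on functions so that $we^\lambda=e^{w\lambda}$.

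\subsection{A first density formula}
For $\beta\in\Hc_{reg}$, let $\phi_\beta$ be the Duistermaat--Heckman function, normalized by
\begin{equation}\label{eq:DH}
\widehat\phi_\beta:=\int_{\R^n}\phi_\beta(x)e^x\,\diff x=\frac{\sum_{w\in W}\sgn(w)e^{w\beta}}{\prod_{\theta\in R^+}\theta}.
\end{equation}
It is $W$-invariant and supported on the convex hull of $W\beta$, and $\phi_\beta(x)$ is polynomial in $(\beta,x)$ on each cell of a finite hyperplane arrangement \cite{Hec}. Let $\widehat W=Q^\vee\rtimes W$, and set
$$J(\alpha,\beta,\gamma)=\sum_{w\in\widehat W}\sgn(w)\phi_\beta(\gamma-w\alpha)=\sum_{w\in\widehat W}\sgn(w)\phi_\beta(w\gamma-\alpha).$$
The next result is classical \cite{DW,MW}. We include the proof to fix the constant.

\begin{proposition}[Alternating formula]\label{prop:alt}
For $\alpha,\beta\in\Hc_{reg}$, the law $\prob[\cdot|\alpha,\beta]$ has density $C_G\,\delta(\gamma)J(\alpha,\beta,\gamma)/(\delta(\alpha)\delta(\beta))$. In particular $J\geq0$ almost everywhere on $\Hc^3$.
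\end{proposition}

\begin{proof}
Let $\chi$ be the irreducible character with highest weight $\Lambda-\rho$. By Weyl's formulas, the function $A(x)=\sum_{w\in W}\sgn(w)e^{2i\pi\pair{w\Lambda}x}$ equals $i^r\delta\chi$, and $\dim\chi=\prod_{\theta\in R^+}\pair\theta\Lambda/\pair\theta\rho$. Since $A$ is $\widehat W$-antisymmetric and $\Hc$ is a fundamental domain,
$$\int_\Hc J(\alpha,\beta,\gamma)A(\gamma)\,\diff\gamma=\int_{\R^n}\phi_\beta(x-\alpha)A(x)\,\diff x=A(\alpha)\widehat\phi_\beta(2i\pi\Lambda)=\frac{A(\alpha)A(\beta)}{i^rC_G\dim\chi}.$$
The proposed density thus integrates $\chi$ to $\chi(\alpha)\chi(\beta)/\dim\chi$. By Schur's lemma, this is the expectation of $\chi$ under $\prob[\cdot|\alpha,\beta]$. Characters span a dense subspace of the continuous functions on $\Hc$.
\end{proof}

\subsection{Reduction to a finite sum}
Set $\eta=(\frac12,\dots,\frac12)\in\R^n$. In the rest of this section, $\pm$ denotes a sign which depends only on $n$.

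\begin{lemma}[Two vertices suffice]\label{lem:two}
For a normalized triple,
$$J(\alpha,\beta,\gamma)=\pm\frac1{n!}\sum_{(u,w)\in W_1\times W}\sgn(u)\sgn(w)\,\phi_\beta(u\alpha^*+w\gamma-\eta).$$
\end{lemma}

\begin{proof}
By \eqref{eq:norm}, both $\gamma$ and the support of $\phi_\beta$ lie in $]-\frac12,\frac12[^n$. So $g\in\widehat W$ contributes to $J$ only if $g\alpha\in{]-1,1[^n}$. Now $\alpha\in{]0,1[^n}$, and $g$ permutes the open unit cubes of $\Z^n$. Hence the condition is $g\eta\in\{\frac12,-\frac12\}^n$. It means $g\eta\in W\eta$: this is clear in types $B$ and $C$, and in type $D$ the group $\widehat W$ preserves $\eta+Q^\vee$.

The stabilizer of $\eta$ in $\widehat W$ consists of the maps $x\mapsto\eta-u(\eta-x)$ with $u\in W$ and $\eta-u\eta\in Q^\vee$, that is, with $u\in W_1$. It meets $W$ in $S_n$. Each contributing $g$ can thus be written in $n!$ ways as $x\mapsto w^{-1}(\eta-u(\eta-x))$, and then $\phi_\beta(\gamma-g\alpha)=\phi_\beta(w\gamma+u(\eta-\alpha)-\eta)$. Finally, $\alpha^*$ is $\eta-\alpha$ read backwards.
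\end{proof}

\subsection{Link with the root system of rank $2n$}
Write $z=(z',z'')\in\mathbb C^n\times\mathbb C^n$. Let $\Delta(z')=\prod_{i<j}(z'_i-z'_j)$ and $\Ac=\sum_{w\in\bW_K}\sgn(w)w$. Summing over the $n$-element subsets $I$ of $\{1,\dots,N\}$, set
\begin{equation}\label{eq:Phi0}
F(z)=\Delta(z')\Delta(z'')\sum_I\frac{e^{\frac12\sum_{i\in I}z_i}\ \widehat\phi_\beta(z_{I^c})}{\prod_{i\in I,\,j\notin I}(z_i-z_j)},\qquad\Phi_0=\frac{\Ac F}{n!^2}.
\end{equation}

\begin{proposition}[Laplace transform of $J$]\label{prop:laplace}
Let $\beta\in\Hc_{reg}$ with $\beta_1<\frac12$. Then $\Phi_0$ is the Laplace transform of an integrable, compactly supported, $\bW_K$-antisymmetric function. Its value at $(\alpha^*,\gamma)$ is $\pm J(\alpha,\beta,\gamma)$ whenever the triple is normalized.
\end{proposition}

\begin{proof}
We first replace $\widehat\phi_\beta$ in the definition of $F$ by a product $\prod_{j\notin I}\psi(z_j)$, and show that then
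\begin{equation}\label{eq:loewner}
F=\pm\det\left[\frac{e^{z_i'/2}\psi(z''_j)-\psi(z'_i)e^{z''_j/2}}{z'_i-z''_j}\right]_{1\leq i,j\leq n}.
\end{equation}
This is a known extension of Cauchy's determinant, see \cite{Oka}. Let $D$ be the determinant of size $N$ whose $i$-th row is $(z_i^{\,l}e^{z_i/2})_{0\leq l<n}$ followed by $(z_i^{\,l}\psi(z_i))_{0\leq l<n}$. Laplace expansion along the first $n$ columns gives $D=\pm F\prod_{i,j}(z'_i-z''_j)$. On the other hand, let $V',V''$ be the Vandermonde matrices of $z',z''$, and let $\varphi(\zeta)=\psi(\zeta)e^{-\zeta/2}$. A Schur complement gives
$$D=e^{\frac12\sum z_i}\,\Delta(z')^2\det\Big[\big(\varphi(z''_j)-\varphi(z'_i)\big)T_{ji}\Big],\qquad T_{ji}=(V''V'^{-1})_{ji}=\prod_{l\neq i}\frac{z''_j-z'_l}{z'_i-z'_l}.$$
Taking the factors $\prod_l(z''_j-z'_l)$ and $\prod_{l\neq i}(z'_i-z'_l)^{-1}$ out of the rows and columns yields \eqref{eq:loewner}.

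Take $\psi(\zeta)=\int e^{\xi\zeta}\nu(\diff\xi)$, with $\nu$ a measure on $[-\frac12,\frac12]$. The entries in \eqref{eq:loewner} become
$$\int\nu(\diff\xi)\int_\xi^{1/2}\exp\Big(\lambda z'_i+\big(\tfrac12+\xi-\lambda\big)z''_j\Big)\diff\lambda .$$
After expanding the determinant, both sides of \eqref{eq:loewner} are integrals of continuous functions against $\nu^{\otimes n}$. By polarization, the identity holds with $\nu^{\otimes n}$ replaced by any symmetric measure on $[-\frac12,\frac12]^n$, and in particular by $\phi_\beta$. In the term of a permutation $\sigma$, take the variables $\lambda_i$ and $\mu_{\sigma(i)}=\frac12+\xi_i-\lambda_i$. The bounds become $\lambda_i\leq\frac12$ and $\mu_i\leq\frac12$. On the support of $\phi_\beta$, they imply $\lambda_i,\mu_i\geq-\frac12$. Hence $F$ is the Laplace transform of
$$(\lambda,\mu)\mapsto\pm\mathbf 1_{[-\frac12,\frac12]^N}(\lambda,\mu)\sum_{\sigma\in S_n}\sgn(\sigma)\phi_\beta(\lambda+\sigma\mu-\eta).$$
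The cube is $\bW_K$-invariant and contains $(\alpha^*,\gamma)$. When we apply $\Ac$, the sum over $\sigma$ is absorbed by $W$ and gives a factor $n!$. Lemma \ref{lem:two} concludes the proof.
\end{proof}

\section{Trajectories and their polytopes}\label{sec:traj}

We use the standard fact that, for $\theta\in\bR^+$, one has $\ell(s_\theta v)<\ell(v)$ if and only if $\pair\theta v<0$. Let $\ell_k=2(N-k)-1$ in types $B$ and $C$, and $\ell_k=2(N-k)-2$ in type $D$, so that $\sum_{k=n}^{N-1}\ell_k=r$.

\begin{lemma}[Effect of the events on words]\label{lem:words}\leavevmode
\begin{enumerate}
\item If $m>0$, the root $\theta$ of a jump either is $a_{p+m}$ or involves only particles below the block.
\item Let $v'$ be obtained from $v$ by changing its first $0$ at the end of stage $k$. The trajectory survives this change if and only if $\ell(v')=\ell(v)+\ell_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
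(1) Suppose that the smallest index $i$ involved in $\theta$ is at most $p+2m$. Then $v_i\geq0$, so $\pair\theta v<0$ forces $v_i=0$ and $\theta=e_i\pm e_j$ with $\pm v_j=-1$. If $j$ is in the block, the length drops by $j-i$, so $\theta=a_{p+m}$. Otherwise, $s_\theta v$ is obtained by reflecting $v$ in $e_i-e_{p+2m}$ and then in $e_{p+2m}\pm e_j$. Both reflections lower the length, which is not allowed.

(2) Let $j$ be the place of the first $0$, and $q$ the number of letters $-1$ before it. Counting the roots which involve $j$ gives $\ell(v')-\ell(v)=\ell_k-q$ if the new letter is $-1$. If it is $1$, then $\ell_k=0$ and the difference is $-q-(N-j)$.
\end{proof}

\begin{lemma}[The motion is well defined]\label{lem:motion}
As long as a trajectory is not killed, $\kappa$ stays in $\bC$, the block is at position $t/2$ at time $t$, and $(k,m,v,y)$ is a state. The simple roots which are orthogonal to $\kappa$ and do not involve the block are pairwise orthogonal and not monochromatic. In particular, $\Gamma$ is a product of groups of order $2$ and fixes $\kappa$.
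\end{lemma}

\begin{proof}
We argue by induction on the events. Suppose that two non-orthogonal simple roots vanish on $\kappa$ and do not involve the block. Then three particles share the same value of $|\kappa_i|$, or, in types $B$ and $C$, two particles are at $0$. In the first case two of them have the same color. In the second case they have the same color or one of them is blue. Either way, a monochromatic root vanishes on $\kappa$. The same happens if a particle outside the block has $|\kappa_i|=t/2$, since the block contains both colors. These situations kill the trajectory when they arise from a collision.

The only other way they can arise is at the instant of a contraction, which releases two particles of different colors at position $t/2$. After a jump, the upper one has velocity $1$ and the lower one velocity $0$. After a change of stage, they form a stuck pair $(-1,1)$ of velocity $0$ below the block. In both cases they leave the block at once, on the correct side, and the assertion on simple roots remains true.

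For a simple root $a$ which vanishes on $\kappa$ and does not involve the block, orthogonality gives $\pair a{\bar v}=\max(\pair av,0)$. So $\kappa$ stays in $\bC$. The element $x$ used in a change of frame $y\mapsto yx$ changes the sign of no monochromatic root, so $yx$ is a frame. The form of the word on the block is preserved by Lemma \ref{lem:words}(1).
\end{proof}

\begin{proposition}[Shapes define polytopes]\label{prop:shapes}
There are finitely many shapes, each with $r+n$ jumps and a weight which is a power of $2$. The trajectories of shape $h$ are parametrized by their jump times $\mathbf t\in\Pi_h(\beta)$. The conditions defining $\Pi_h(\beta)$, and the endpoint, are affine in $(\mathbf t,\beta)$.
\end{proposition}

\begin{proof}
The initial word has length $n^2$, the changes of stage add $r$ in total, and each jump subtracts $1$. A contraction from $m$ to $m-1$ subtracts a further $2(m-1)$. A word of the last stage has no $0$, so a complete trajectory has $n$ contractions, which subtract $n(n-1)$ in total. Since $\ell(\omega_N)=0$, the number of jumps is $n^2+r-n(n-1)=r+n$. The same count bounds the number of jumps of any trajectory.

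At a collision which does not kill, the new simple root $a$ satisfies $\pair av=\pair a{\bar v}<0$ by Lemma \ref{lem:motion}, so it becomes sticky. Sticky roots remain so until the next jump or change of stage. The number of events is thus bounded. The weights are powers of $2$, since $|\pair{\theta^\vee}v|\in\{1,2\}$.

Any solution of \eqref{eq:ineq} gives a trajectory of shape $h$, because a segment with endpoints in $\bC$ meets no new wall in its interior. A duration $\tau_i$ which ends with a collision on the root $a$ equals $-\pair a{\kappa^i}/\pair a{\bar v_i}$. By induction, all the durations are affine in $(\mathbf t,\beta)$.
\end{proof}

\section{A conserved quantity}\label{sec:conserved}

\subsection{Divided differences}
We recall standard facts from \cite{BGG,Dem}. Let $s_i$ be the reflection in $a_i$, and let $\partial_i=(1-s_i)/a_i$ act on entire functions on $\mathbb C^N$. The product $\partial_w$ along a reduced word of $w\in\bW$ depends only on $w$, and $\partial_u\partial_w=\partial_{uw}$ when the lengths add. For the longest element of a parabolic subgroup, $\partial_w$ is the antisymmetrizer of this subgroup divided by the product of its positive roots.

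Let $g$ be invariant under the stabilizer of $\omega_k$. For $v\in\bW\omega_k$, let $w_v$ be the shortest element such that $w_v\omega_k=v$. It has length $\ell(v)$, and we write $\partial_vg=\partial_{w_v}g$. For every other $w$ with $w\omega_k=v$, one has $\partial_wg=0$. Consequently,
\begin{equation}\label{eq:sym}
\partial_i\partial_vg=\partial_{s_iv}g\ \text{ if }\pair{a_i}v>0,\qquad s_i\partial_vg=\partial_vg\ \text{ if }\pair{a_i}v\leq0 .
\end{equation}
Chevalley's formula reads
\begin{equation}\label{eq:chev}
\partial_v(\omega_k\,g)=v\,\partial_vg+\sum_{\theta\in\bR^+,\ \ell(s_\theta v)=\ell(v)-1}|\pair{\theta^\vee}v|\ \partial_{s_\theta v}g .
\end{equation}

For a set $U$ of consecutive particles, let $\Delta_U=\prod_{i<j\in U}(z_i-z_j)$, and let $\Ac_U$ be the antisymmetrizer of the symmetric group of $U$.

\begin{lemma}[Releasing one particle]\label{lem:release}
Suppose that $|U|=m$, and that $v$ reads $bd^{m-1}$ or $b^{m-1}d$ on $U$, for two letters $b>d$. Let $U'\subset U$ be the $m-1$ places of the repeated letter, and let $v'$ be obtained from $v$ by sorting its letters on $U$ increasingly. Then
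$$\frac1{m!}\Ac_U(\Delta_U\,\partial_{v'}g)=\frac1{(m-1)!}\Ac_U(\Delta_{U'}\,\partial_vg).$$
\end{lemma}

\begin{proof}
Write the longest permutation of $U$ as $uw'$, where $w'$ is the longest permutation of $U'$. Then $\Ac_U=\Delta_U\partial_u\partial_{w'}$. By \eqref{eq:sym}, $\partial_vg$ is symmetric on $U'$, $\partial_u\partial_vg=\partial_{v'}g$, and the latter is symmetric on $U$. Since $\partial_{w'}\Delta_{U'}=(m-1)!$, both sides equal $\Delta_U\partial_{v'}g$.
\end{proof}

\begin{lemma}[Vanishing by degree]\label{lem:degree}
Let $\bR_1\subset\bR$ be a subsystem spanned by simple roots, and let $\bR_2\subset\bR_1$ be any root subsystem, with antisymmetrizer $\Ac_2$. Let $d_+$ be the number of $\theta\in\bR_1^+$ such that $\pair\theta v>0$. If $d_+<|\bR_2^+|$, then $\Ac_2\partial_vg=0$.
\end{lemma}

\begin{proof}
Let $\bW_1$ be the Weyl group of $\bR_1$, and $d_-$ the number of $\theta\in\bR_1^+$ with $\pair\theta v<0$. Write $v=uv^+$, where $v^+$ is dominant for $\bR_1$ and $u\in\bW_1$ has length $d_-$. By \eqref{eq:sym}, $\partial_vg=\partial_u\partial_{v^+}g$, and $\partial_{v^+}g$ is invariant under the stabilizer $\bW'$ of $v^+$ in $\bW_1$. Over the $\bW_1$-invariant polynomials, the $\bW'$-invariant polynomials are generated by elements of degree at most the number of reflections of $\bW_1$ which are not in $\bW'$. This number is $d_++d_-$. The operator $\Ac_2\partial_u$ is linear over the $\bW_1$-invariants. It sends each generator to an $\bR_2$-antisymmetric polynomial of degree at most $d_+<|\bR_2^+|$, hence to $0$. Apply this to the homogeneous components of $\partial_{v^+}g$.
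\end{proof}

\subsection{The function of a state}
For $t$ in stage $k$, let $w^{(k)}$ be the longest element of the Weyl group of the last $N-k$ coordinates, and set
$$g^k_t=\partial_{w^{(k)}}e^{b},\qquad b=\big(\tfrac12-t\big)\omega_k+(0,\dots,0,\beta_{k-n+1},\dots,\beta_n).$$
This function is invariant under the stabilizer of $\omega_k$, and $\frac{\diff}{\diff t}g_t^k=-\omega_kg_t^k$. To a state and a configuration at time $t$, we attach
$$\Phi=\frac1{m!^2}\,\Ac\,y\big(\Delta_{U_1}\Delta_{U_2}\,e^\kappa\,\partial_vg^k_t\big),$$
where $U_1$ and $U_2$ are the upper and lower halves of the block, both empty if $m=0$.

At time $0$, $g_0^n=e^{\omega_n/2}\widehat\phi_\beta(z'')$ by \eqref{eq:DH}, and $\partial_{0^n1^n}g^n_0$ is the sum over $I$ in \eqref{eq:Phi0}. Thus $\Phi=\Phi_0$. At time $\frac12$, we have $m=0$ and $g^N_{1/2}=1$. Thus $\Phi=\Ac e^{y\kappa}$ if $v=\omega_N$, and $\Phi=0$ otherwise.

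If $\Ac_2$ is the antisymmetrizer of a subsystem of monochromatic roots, then $\Ac y\Ac_2$ is a positive multiple of $\Ac y$. We may therefore apply Lemmas \ref{lem:release} and \ref{lem:degree} inside $\Phi$, provided that the other factors are invariant under the corresponding group.

\begin{lemma}[Motion and jumps]\label{lem:drift}
Between two events,
$$\frac{\diff\Phi}{\diff t}=-\sum_{(x,\theta)}\frac{|\pair{\theta^\vee}v|}{|\Gamma|}\,\Phi_{x,\theta},$$
where the sum runs over the possible jumps, and $\Phi_{x,\theta}$ is the function of the state after the jump.
\end{lemma}

\begin{proof}
Write $g=g_t^k$. The word is weakly increasing on the block, and pairs negatively with the sticky roots. So $\partial_vg$ and $\partial_v(\omega_kg)$ are $\Gamma$-invariant by \eqref{eq:sym}. Averaging \eqref{eq:chev} over $\Gamma$, which fixes $\kappa$, gives
$$\frac{\diff}{\diff t}\big(e^\kappa\partial_vg\big)=e^\kappa\big(\bar v\,\partial_vg-\partial_v(\omega_kg)\big)=-\sum_{(x,\theta)}\frac{|\pair{\theta^\vee}v|}{|\Gamma|}\,x\big(e^\kappa\partial_{s_\theta v}g\big).$$
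The product $\Delta_{U_1}\Delta_{U_2}$ is $\Gamma$-invariant too. The term $(x,\theta)$ thus contributes the function $m!^{-2}\Ac\,yx(\Delta_{U_1}\Delta_{U_2}e^\kappa\partial_{s_\theta v}g)$. This is $\Phi_{x,\theta}$ if the block does not contract. If it does, $s_\theta v$ reads $0^{m-1}1$ on $U_1$ and $01^{m-1}$ on $U_2$. Lemma \ref{lem:release}, applied to each half, replaces these by $10^{m-1}$ and $1^{m-1}0$, and replaces $m$ by $m-1$. We get $\Phi_{x,\theta}$ again.
\end{proof}

\begin{lemma}[Changes of stage]\label{lem:stage}
If a change of stage kills the trajectory, then $\Phi=0$ just before it. Otherwise, it leaves $\Phi$ unchanged.
\end{lemma}

\begin{proof}
At time $T_{k+1}$, the vector $b$ is the same for $k$ and $k+1$. Write $w^{(k)}=uw^{(k+1)}$, where $u$ has length $\ell_k$ and fixes $\omega_k$. Then $g^k=\partial_ug^{k+1}$ and $\partial_vg^k=\partial_{w_vu}g^{k+1}$. With $v'=w_vu\,\omega_{k+1}$, this equals $\partial_{v'}g^{k+1}$ if $\ell(v')=\ell(v)+\ell_k$, and $0$ otherwise.

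Let us identify $v'$. In type $D$ with $k=N-1$, we have $u=1$, and $v'\in\bW\omega_N$ differs from $v$ only at its zero. In all the other cases, $ue_{k+1}=-e_{k+1}$, so $v'=v-w_ve_{k+1}$. Since $w_v$ keeps positive the positive roots orthogonal to $\omega_k$, we have $w_ve_{k+1}=e_j$, where $j$ is the place of the first $0$ of $v$. So $v'$ is the word of Definition \ref{def:traj}, and Lemma \ref{lem:words}(2) settles the case $m=0$ and the case of a killed trajectory.

It remains to see that a contraction preserves $\Phi$. The word $v'$ reads $(-1)0^{m-1}$ on $U_1$ and $1^m$ on $U_2$. Lemma \ref{lem:release} on $U_1$ turns the letters of the block into $0^{m-1}(-1)1^m$. Now $e^\kappa$ and the divided difference are both symmetric in the last $m+1$ particles of the block. We may thus replace $y$ by $yx$, where $x$ is the cycle of Definition \ref{def:traj}, if we replace $U_2$ by $x^{-1}U_2=\{p+m,\dots,p+2m-1\}$. On this set the word reads $(-1)1^{m-1}$. Lemma \ref{lem:release} turns it into $1^{m-1}(-1)$, and we obtain the function of the contracted state.
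\end{proof}

The next lemma is the place where having only two colors and three letters is essential.

\begin{lemma}[Killing collisions]\label{lem:kill}
If a collision kills the trajectory, then $\Phi=0$ at that time.
\end{lemma}

\begin{proof}
Choose a monochromatic root which causes the killing. Let $M$ be the set of all particles having the same value of $|\kappa_i|$ as those it involves. Let $\bR_1$ be the set of roots which are orthogonal to $\kappa$ and involve only particles of $M$. It is spanned by simple roots, and its Weyl group fixes $\kappa$. Let $\bR_2\neq\emptyset$ be the set of its monochromatic roots. In type $D$, if $\kappa_N<0$ just before the collision, we change the sign of the last coordinate, which preserves $\bR^+$.

Just before the collision, $M$ is divided into clusters of particles which travel together. Their velocities increase strictly from the highest cluster to the lowest one. By Lemma \ref{lem:motion}, a cluster which is neither the block nor at rest at $0$ is a single particle, or a pair of different colors with weakly increasing letters. Its velocity is the mean of its letters.

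\emph{Case 1: $M$ contains the block.} The particles above the block have velocity $1$ and cannot reach it. Those which reach it from below have velocity greater than $\frac12$, and thus carry the letter $1$. So $v$ is weakly increasing on $M$, and $e^\kappa\partial_vg_t^k$ is symmetric on $M$. Since $\Delta_{U_1}\Delta_{U_2}$ has degree less than $|\bR_2^+|$, it is annihilated by $\Ac_2$. Hence $\Phi=0$.

In the other two cases, $\Delta_{U_1}\Delta_{U_2}$ is invariant under the Weyl group of $\bR_1$. By Lemma \ref{lem:degree}, it suffices to show that $d_+\leq\frac12|\bR_2^+|$.

\emph{Case 2: $M$ is away from $0$ and from the block.} Then $d_+$ counts the pairs $i<j$ in $M$ with $v_i>v_j$. There is no such pair inside a cluster. Between a higher cluster and a lower one of greater mean, there is none except in the two situations
$$(-1,0)\text{ above }(-1,1),\qquad(-1,1)\text{ above }(0,1),$$
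each of which gives exactly one. In both situations, the two clusters are joined by two roots of $\bR_2^+$, one for each color.

\emph{Case 3: $M$ is at $0$.} The incoming clusters have negative velocity. From top to bottom, $M$ thus consists of a cluster of letters $-1$, a cluster $(-1,0)$, and $q$ particles already at rest at $0$. Any of these may be absent. The simple roots which involve only resting particles pair non-positively with $v$, so the same holds for their positive combinations. A positive root whose first particle has the letter $-1$ also pairs non-positively with $v$. The only roots counted by $d_+$ are therefore roots $e_i\pm e_j$, where $i$ carries the $0$ of the cluster $(-1,0)$ and $j$ is at rest. There is at most one for each $j$. So $d_+=0$ if this cluster is absent, and $d_+\leq q$ otherwise. In the latter case, each resting particle shares its color with a particle of the cluster, which gives $2q$ roots of $\bR_2^+$.
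\end{proof}

\begin{proposition}[Expansion over trajectories]\label{prop:expansion}
One has
$$\Phi_0=\sum_{h\text{ shape}}w_h\int_{\Pi_h(\beta)}\Ac\,e^{E_h(\mathbf t)}\,\diff\mathbf t,$$
where $\diff\mathbf t$ is the Lebesgue measure of $\R^{r+n}$.
\end{proposition}

\begin{proof}
Start from any state reached by a trajectory at some time $t_0$. Follow the motion without jumping, until it is killed or reaches time $\frac12$, and call $t_1$ this final time. Along the way, $\Phi$ is continuous by Lemma \ref{lem:stage}. Its final value is $\Ac e^{y\kappa}$ if the trajectory is complete. It is $0$ otherwise, by Lemmas \ref{lem:stage} and \ref{lem:kill} and by the value of $\Phi$ at time $\frac12$. Integrating Lemma \ref{lem:drift} gives
$$\Phi(t_0)=\mathbf 1_{\text{complete}}\,\Ac e^{y\kappa(1/2)}+\int_{t_0}^{t_1}\sum_{(x,\theta)}\frac{|\pair{\theta^\vee}v|}{|\Gamma|}\,\Phi_{x,\theta}(t)\,\diff t .$$
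Apply this identity to the initial state, then to each $\Phi_{x,\theta}(t)$, and so on. The number of jumps is bounded, so the procedure stops. The result is the weighted integral of $\Ac e^{y\kappa(1/2)}$ over the jump times of all complete trajectories. Grouping them by shape with Proposition \ref{prop:shapes} gives the formula.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:all}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\beta\in\Hc_{reg}$ with $\beta_1<\frac12$ and $\beta_n\neq0$. Let $\nu$ be the sum over $h$ of the images under $E_h$ of the measures $w_h\,\diff\mathbf t$ on $\Pi_h(\beta)$. The endpoint of a complete trajectory lies in the open chamber of $\bR_K$, because $y$ is a frame and the trajectory is not killed. So $\nu$ is carried by this open chamber, which also contains $(\alpha^*,\gamma)$ for every normalized triple.

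By Proposition \ref{prop:expansion}, $\Phi_0$ is the Laplace transform of the antisymmetrization of $\nu$. A compactly supported measure is determined by its Laplace transform. By Proposition \ref{prop:laplace}, $\nu$ therefore has a density, equal to $\pm J(\alpha,\beta,\gamma)$ at almost every normalized point $(\alpha^*,\gamma)$. Both $\nu$ and $J$ are non-negative, so this density is $J$.

A shape for which $L_h$ is not onto contributes a positive measure carried by a hyperplane, and this measure must vanish. For the other shapes, Fubini's theorem gives the density $w_h\Vol_h(P^h_{\alpha,\beta,\gamma})$. Thus
$$J(\alpha,\beta,\gamma)=\sum_hw_h\Vol_h\big(P^h_{\alpha,\beta,\gamma}\big)$$
almost everywhere. Both sides are polynomial in $(\alpha,\beta,\gamma)$ on each open cell of a finite hyperplane arrangement, so they agree on these cells. Proposition \ref{prop:alt} now gives \eqref{eq:main}.
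\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Choose a half-line $(\alpha_\epsilon,\beta_\epsilon)$ issued from $(\alpha,\beta)$ which enters $\Hc_{reg}^2$ in a generic direction. For small $\epsilon>0$, Theorem \ref{thm:main} then applies to almost every $\gamma$, after a normalization which depends only on the sign of $\gamma_1-\frac12$. For each shape with $L_h$ onto, choose linear coordinates on the fibers of $E_h$ in which $\Vol_h$ is the Lebesgue measure. For each such shape and each of the two signs, the pairs made of $\gamma$ and a point of the corresponding polytope $P^h$ form, up to a null set, a bounded polytope
$$Q_\epsilon=\{\xi\in\R^n\times\R^{r-n},\ \mathsf A\xi\leq\mathsf b+\epsilon\,\mathsf c\}.$$
We write $\gamma(\xi)$ for the first $n$ coordinates of $\xi$, and $w_Q$ for the weight of the shape. We keep only the $Q_\epsilon$ which have non-empty interior for all small $\epsilon>0$. The theorem gives
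\begin{equation}\label{eq:eps}
\int f\,\diff\prob[\cdot|\alpha_\epsilon,\beta_\epsilon]=\frac{C_G}{\delta(\alpha_\epsilon)\delta(\beta_\epsilon)}\sum_Qw_Q\int_{Q_\epsilon}f(\gamma(\xi))\,\delta(\gamma(\xi))\,\diff\xi .
\end{equation}

Let $Q=Q_0$, which is non-empty by compactness, and let $I$ be the set of inequalities which are equalities on all of $Q$. Let $Q^\perp$ be the set of vectors $u$ which are orthogonal to the direction of $Q$ and satisfy $\mathsf A_Iu\leq\mathsf c_I$. This polyhedron is bounded. Indeed, if $\mathsf A_Iu\leq0$, then a relative interior point of $Q$ can be moved along $u$ inside $Q$, so $u$ is parallel to $Q$. Moreover, $Q^\perp$ has full dimension in the orthogonal complement, since $Q_\epsilon$ has non-empty interior.

Write $\xi=\xi_0+\epsilon u$, with $\xi_0$ in the affine hull of $Q$ and $u$ orthogonal to it. If $\xi\in Q_\epsilon$, then $u\in Q^\perp$ and $\xi_0$ stays bounded. As $\epsilon\to0$, the indicator function of $Q_\epsilon$ converges almost everywhere to that of $Q\times Q^\perp$. For $\theta\in Z_Q$, the factor $2\sin\pi\pair\theta{\gamma(\xi)}$ is equivalent to $2\pi\epsilon|\pair\theta{\gamma(u)}|$, and is bounded by this quantity. By dominated convergence, the integral over $Q_\epsilon$ in \eqref{eq:eps} equals
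$$\epsilon^{e_Q}\left(\int_{Q^\perp}\prod_{\theta\in Z_Q}2\pi|\pair\theta{\gamma(u)}|\,\diff u\ \int_Qf(\gamma)\prod_{\theta\notin Z_Q}2\sin\pi\pair\theta\gamma\,\diff\Leb_Q+o(1)\right),$$
where $e_Q=\operatorname{codim}Q+|Z_Q|$. For $f=1$, both integrals are positive.

On the other hand, $\delta(\alpha_\epsilon)\delta(\beta_\epsilon)\sim c_0\epsilon^e$ with $c_0>0$, where $e$ is the number of vanishing factors in $\delta(\alpha)\delta(\beta)$. Taking $f=1$ in \eqref{eq:eps}, where all the terms are positive, shows that $e_Q\geq e$ for every $Q$. The left-hand side of \eqref{eq:eps} is continuous in the two classes. Letting $\epsilon\to0$ proves the corollary, with the sum running over the $Q$ such that $e_Q=e$, and with
\begin{equation}\label{eq:mQ}
m_Q=\frac{C_G\,w_Q}{c_0}\int_{Q^\perp}\prod_{\theta\in Z_Q}2\pi|\pair\theta{\gamma(u)}|\,\diff u .
\end{equation}
\end{proof}

\end{document}
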